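# Optimal fast-forwarding of Floquet lattice dynamics on quantum computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fast periodic drive can make a quantum system cheaper to simulate. The QHiFFS algorithm of Eckstein *et al.* exploits this at fixed circuit depth, but its error is set by the driving frequency and grows with time. The known costs of algorithms with tunable error, in turn, do not fall as the drive gets faster. Here we obtain both advantages at once. For a commuting lattice Hamiltonian of local energy scale $\Lambda$, under a commuting drive of amplitude $h$ and frequency $\omega$, we give nearest-neighbor circuits of depth $\tilde O(1+gt)$, where $g=\min\{\Lambda,h,\Lambda h^2/(\omega^2-\Lambda^2)_+\}$. The bound holds at every time $t$, is polylogarithmic in the precision, and needs no convergence assumption. We prove that the rate $g$ is optimal for all $\Lambda,h,\omega$, and we also find the optimal rate for non-commuting drives. For the driven biaxial next-nearest-neighbor Ising (BNNNI) model, a constant-depth version squares the infidelity of QHiFFS, up to a constant. The full algorithm improves on earlier algorithms with tunable error by a factor quadratic in $\omega$, and a matching depth lower bound holds for this interacting two-dimensional model itself.

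## I. Introduction

Periodic driving is a standard tool for controlling quantum matter, and driven lattice models are natural targets for quantum computers. At first sight a faster drive should be harder to simulate, since a time discretization has to resolve every oscillation. Physically, however, a fast drive nearly averages out. This raises the question of how the true cost of simulation depends on the frequency.

Eckstein *et al.* [1] addressed this with the Quantum High-Frequency Floquet Simulation (QHiFFS) algorithm. It truncates the expansions in $1/\omega$ of a kick operator and an effective Hamiltonian [2,3]. For driven Ising models the first-order circuit has fixed depth, and its infidelity grows as $nt^2/\omega^4$ on $n$ qubits. Higher orders reduce this error, but the effective Hamiltonian then ceases to be diagonal. Moreover, the error bound of Ref. [1] assumes that the expansions converge, whereas for large interacting systems they are expected to be only asymptotic [4,5].

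Other algorithms reach any precision. There are query-optimal or nearly query-optimal methods for periodic [6] and general [7] time dependence. Lattice methods use a number of gates nearly linear in $nt$ [8,9], and recent work on static Hamiltonians has lowered their logarithmic overhead [10] and removed their ancillas [11]. Interaction-picture methods charge only for the weaker of two parts of the Hamiltonian [12–14]. In all of these bounds, the cost per unit time is at least of the order of the static coupling or the drive amplitude, however large $\omega$ is.

Here we determine the optimal cost per unit time, up to logarithms, when the static Hamiltonian has commuting terms. This is the setting in which QHiFFS has constant depth. We sum the part of the kick operator that is linear in the drive to all orders in $1/\omega$, and apply it as a constant-depth circuit. What remains of the drive is weak and strictly local, and is given by an exact formula. We then simulate this remainder instead of discarding it.

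We complement the algorithm with lower bounds for all parameter values, and use the BNNNI model of Ref. [1] as a case study. All results are analytic.

## II. Results

### A. The resummed kick algorithm

Consider a periodic cubic lattice of fixed dimension $D$ with $n=L^D$ sites, each holding a bounded number of qubits. We wish to implement the evolution $U(t)$, from time $0$ to time $t$, generated by

$$H(t)=H_0+V(t),\qquad V(t)=\sum_xV_x(t). \tag{1}$$

We assume the following.

- $H_0$ is a sum of mutually commuting terms of bounded diameter, with boundedly many terms per site.
- $V_x(t)$ is Hermitian and acts on a set of bounded diameter containing $x$. It is piecewise continuous, has period $T=2\pi/\omega$ and zero mean, and satisfies $\|V_x(t)\|\le h$.
- The terms of $H_0$ that meet this set have total norm at most $\Lambda/2$. We denote their sum by $H_{0,x}$.

We call the drive *commuting* if $[V_x(s),V_y(s')]=0$ for all $x,y,s,s'$. A linearly polarized field is an example. Define

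$$g=\begin{cases}\min\Big\{\Lambda,\ h,\ \dfrac{\Lambda h^2}{(\omega^2-\Lambda^2)_+}\Big\}&\text{for commuting drives},\\[3mm] \min\Big\{h,\ \dfrac{h^2}{(\omega-\Lambda)_+}\Big\}&\text{for general drives},\end{cases} \tag{2}$$

where the fractions are read as $+\infty$ for $\omega\le\Lambda$.

Circuits consist of arbitrary two-qubit gates within a site or between neighboring sites. Each site takes part in at most one gate per layer, so the gate count is at most $n$ times the depth. Sites may carry ancillas. A circuit has error $\epsilon$ if it maps every $|\psi\rangle|0\rangle$ to within distance $\epsilon$ of $U(t)|\psi\rangle|0\rangle$. Its infidelity is then at most $\epsilon^2$ for every input. Unless stated otherwise, constants $c,C$ depend only on $D$ and the locality bounds above.

Let $\mathcal L=[H_0,\cdot\,]$, and let $\mathcal I$ map a periodic function of zero mean to its antiderivative of zero mean. For $\omega>\Lambda$ we define the *resummed kick*

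$$K_x(t)=\sum_{q=0}^\infty(-i\mathcal L)^q\,\mathcal I^{q+1}V_x(t). \tag{3}$$

Since the terms of $H_0$ commute, this series converges and has bounded support. With a suitable ordering of the sites, $Q(t)=\prod_xe^{iK_x(t)}$ is a circuit of constant depth. When the minimum in Eq. (2) is of order $h$ or $\Lambda$, we use a simpler kick instead (Appendix A).

In the frame defined by $Q(t)$, the Hamiltonian is exactly $H_0+\sum_xR_x(t)$. Each $R_x$ has bounded support and norm $O(g)$. The algorithm has four steps:

1. Apply $Q(0)$.
2. Apply the evolution $W(t)$ generated by $\sum_xe^{isH_0}R_x(s)e^{-isH_0}$ for $0\le s\le t$.
3. Apply $e^{-itH_0}$.
4. Apply $Q(t)^\dagger$.

Together they realize the identity

$$U(t)=Q(t)^\dagger\,e^{-itH_0}\,W(t)\,Q(0). \tag{4}$$

Steps 1, 3 and 4 are exact and have constant depth. Step 2 is divided into time steps of length up to order $1/g$, each of which may span many periods. For a commuting drive, first-order QHiFFS amounts to keeping only $q=0$ in Eq. (3) and omitting step 2.

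**Theorem 1.** *Let $\Lambda,h,\omega,t>0$ and $0<\epsilon\le1/2$.*

*(a) For all integers $p,m\ge1$, there is an ancilla-free circuit for $U(t)$ of depth $e^{O(p^D)}m$ and error at most*

$$Cngt\,(Cgt/m)^p. \tag{5}$$

*For fixed $p$, depth $O\big(1+gt\,(ngt/\epsilon)^{1/p}\big)$ therefore suffices for error $\epsilon$.*

*(b) Suppose each $V_x$ has boundedly many nonzero harmonics, of frequency at most $\omega_{\max}$, and put $\omega_*=\Lambda+h+\omega_{\max}$. With ancillas, error $\epsilon$ is achieved in depth*

$$(1+gt)\,\mathrm{polylog}\big(n(1+\omega_*t)/\epsilon\big). \tag{6}$$

Below, $\tilde O$ hides the polylogarithmic factor in Eq. (6). The theorem places no limit on $t$, so it remains valid beyond the heating time, where the effective Hamiltonian description fails.

### B. Optimality

No part of Eq. (2) can be improved by more than a constant factor.

**Theorem 2.** *For all $\Lambda,h,\omega>0$ and either class of drives, there is a translation-invariant nearest-neighbor Hamiltonian in that class with the following property. If $L$ is even and $C\le gt\le cL$, every circuit for $U(t)$ with error at most $1/2$ has at least $c\,ngt$ gates, and hence depth at least $c\,gt$. Any number of ancillas is allowed.*

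In this range of times, the worst-case gate count for the drives of Theorem 1(b) is thus $\tilde\Theta(ngt)$. The hard instances are driven Ising chains with a single harmonic.

Theorem 2 uses geometric locality and stops once excitations have crossed the system. The following reduction applies to any connectivity and to arbitrarily long times.

**Proposition 3.** *Let $A=\sum_xA_x$ be any static finite-range Hamiltonian with $\|A_x\|\le1$, and let $\tau\ge1$ and $0<\epsilon\le1/2$. There is a system of the form (1), with one extra qubit per site and a commuting drive, whose evolution implements $e^{-i\tau A}$ up to a phase and error $\epsilon$. Its parameters satisfy $gt=O(\tau)$ and $\omega_*t=\mathrm{poly}(n\tau/\epsilon)$.*

Improving the power of $gt$ in Eq. (6), on any architecture, would therefore fast-forward every static lattice Hamiltonian.

### C. Case study: the driven BNNNI model

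The benchmark of Ref. [1] is the square-lattice model

$$H(t)=-J\sum_{\langle x,y\rangle}Z_xZ_y+\kappa J\sum_{\langle\langle x,y\rangle\rangle}Z_xZ_y-h\cos(\omega t)\sum_xX_x, \tag{7}$$

where $J>0$, $\kappa\ge0$ is fixed, and the second sum runs over axial next-nearest neighbors. Here $\Lambda=8J(1+\kappa)$. Write $H_{0,x}=Z_x\Phi_x$, where $\Phi_x$ is the field exerted on site $x$ by its eight neighbors. Equation (3) becomes

$$K_x(t)=-h\,\frac{\omega\sin(\omega t)\,X_x-2\cos(\omega t)\,\Phi_xY_x}{\omega^2-4\Phi_x^2}. \tag{8}$$

Each kick gate is a single-qubit rotation controlled by the neighboring spins. For $\omega\ge2\Lambda$ and $h\le\omega$, which we assume in this section, $g=\Theta(Jh^2/\omega^2)$.

#### 1. Error analysis

At long times, the average infidelity of first-order QHiFFS is estimated in Ref. [1] as

$$\epsilon_{\rm Q}\approx\frac{281}{32}(1+\kappa^2)\frac{nJ^2h^4t^2}{\omega^4}=\Theta(ng^2t^2). \tag{9}$$

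Setting $m=1$ in Theorem 1(a) gives a constant-depth circuit with worst-case infidelity

$$O\big(n^2(gt)^{2p+2}\big) \tag{10}$$

for any fixed $p$. Already for $p=1$ this is $O(\epsilon_{\rm Q}^2)$. At fixed accuracy and constant depth, the accessible time grows from $gt\sim n^{-1/2}$ to $gt\sim n^{-1/(p+1)}$.

Table I compares the costs at longer times. The gain over the best earlier scaling is $\omega^2/(h\max\{J,h\})$.

| Method | Gates | Error |
|---|---|---|
| First-order QHiFFS [1] | $n$ | fixed by Eq. (9) |
| Static lattice methods [10,11] for a truncated effective Hamiltonian | $nJt$ | limited by the truncation |
| Query-optimal simulation [7], at order $n$ gates per query | $n^2(J+h)t$ | any |
| Lattice decomposition [9] with Dyson series [12] | $n(J+h)t$ | any |
| Interaction picture [12–14] combined with locality | $n\min\{J,h\}\,t$ | any |
| **This work** | $n+nJh^2t/\omega^2$ | any |

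*Table I. Gate counts for the model (7), omitting logarithmic and subpolynomial factors.*

#### 2. Lower bound

The chains behind Theorem 2 are free-fermion models. The same rate is also necessary for the interacting model (7).

**Theorem 4.** *Fix $\kappa\in[0,1/3)$ and an integer $M\ge1$. There are $c,C>0$, depending only on $\kappa$ and $M$, such that the following holds. If*

$$\omega\ge C\max\{J,h\},\qquad n\le(\omega/h)^M,\qquad C\le Jh^2t/\omega^2\le cL,$$

*then every circuit for the model (7) with error at most $1/4$ has depth at least $Jh^2t/(4\omega^2)$.*

This includes the value $\kappa=1/4$ used in Ref. [1]. Since $M$ is arbitrary, $\omega/h$ need only grow as a small power of $n$. In this regime, no nearest-neighbor circuit of fixed depth can follow the dynamics beyond times of order $\omega^2/(Jh^2)$.

### D. Additional models

The two-local drive $\cos(\omega t)\sum_{\langle x,y\rangle}X_xX_y$ studied in Ref. [1] is commuting, so the first line of Eq. (2) applies. A circularly polarized field falls under the second line.

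The construction also helps when the terms of $H_0$ do not commute, as in the driven XY model of Ref. [1]. Take a commuting drive as in Theorem 1(b), with $\omega\ge\Lambda+h$, and keep only $q=0,1$ in Eq. (3). The frame change is still exact and of constant depth, and Appendix A shows that

$$\|R_x\|=O(g'),\qquad g'=\Lambda h(\Lambda+h)/\omega^2. \tag{11}$$

The algorithm of Ref. [12] simulates $H_0$ plus a perturbation whose Pauli coefficients have total magnitude at most $\alpha$, using $\tilde O(1+\alpha t)$ controlled applications of $e^{-isH_0}$. The kick lowers $\alpha$ from $O(nh)$ to $O(ng')$. Any simulation method for $H_0$ thus extends to the driven system with $\tilde O(1+ng't)$ calls and arbitrarily small error.

## III. Discussion

The cost of simulating a driven commuting lattice Hamiltonian is governed by the rate $g$. For a weak, off-resonant commuting drive, $g$ is the scale of the AC Stark shift. The same second-order processes let excitations hop, and a local circuit has to keep up with them. The error that limits QHiFFS and the cost of the best possible algorithm therefore have a common origin.

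The results have several limitations. We have not optimized constants or logarithms. Our gates involve more qubits than those of QHiFFS, and we claim no advantage at the size of the 20-qubit experiment in Ref. [1]. Theorem 2 is a worst-case statement, so particular models or waveforms may be cheaper. Theorem 4 bounds only the depth, and a matching gate count for the BNNNI model remains open. It would also be interesting to reduce the overhead in Eq. (6) to a single logarithm, as is possible for static Hamiltonians [10].

## IV. Methods

### A. Algorithmic methods

The kick (3) solves $\dot K_x+i[H_0,K_x]=V_x$. This is the lowest-order equation of the Floquet Schrieffer–Wolff transformation [15], and related frame changes underlie rigorous prethermalization theory [5]. We apply the solution as an ordered product of local gates. This keeps the remainder strictly local and lets us bound it without any expansion. For a commuting drive, the term $q=0$ of Eq. (3) commutes with $V$, which gains a further factor $\Lambda/\omega$.

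For step 2 we use existing techniques. Conjugation by a commuting Hamiltonian preserves locality at all times (see, e.g., Ref. [16]). The evolution $W(t)$ can then be split into blocks in the manner of Osborne [8] and Haah *et al.* [9]. Each block is either compiled classically, in the spirit of Refs. [13,14], or implemented by a truncated Dyson series [12,17].

### B. Analytical methods

For Theorem 2 we bound the largest operator Schmidt coefficient of $U(t)$ across each cut and sum over cuts. The use of entanglement across all cuts to bound circuit size follows Eisert [18]. The main task is to control the Floquet group velocity uniformly in the parameters.

For Theorem 4 we use a finite-order normal form of the type in Ref. [5] to isolate a dressed spin flip, and show that it moves ballistically. Shen *et al.* [10] used ballistic single excitations to bound the depth for the static XXZ model. Proposition 3 uses a driven version of a mediator-qubit gadget [19].

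## References

1. T. Eckstein, R. Mansuroglu, P. Czarnik, J.-X. Zhu, M. J. Hartmann, L. Cincio, A. T. Sornborger and Z. Holmes, *Large-scale simulations of Floquet physics on near-term quantum computers*, arXiv:2303.02209.
2. N. Goldman and J. Dalibard, Phys. Rev. X **4**, 031027 (2014).
3. A. Eckardt and E. Anisimovas, New J. Phys. **17**, 093039 (2015).
4. T. Kuwahara, T. Mori and K. Saito, Ann. Phys. **367**, 96 (2016).
5. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
6. K. Mizuta and K. Fujii, *Optimal Hamiltonian simulation for time-periodic systems*, arXiv:2209.05048.
7. B. Chen, M. Gao, X. Wang and S. Zhou, *Time-dependent Hamiltonian simulation with optimal query complexity*, arXiv:2608.06094.
8. T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006).
9. J. Haah, M. B. Hastings, R. Kothari and G. H. Low, *Quantum algorithm for simulating real time evolution of lattice Hamiltonians*, arXiv:1801.03922.
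10. Z. Shen, Y. Wu, P. Yao, X. Yuan and Y. Zhang, *Toward an optimal quantum algorithm for geometrically local Hamiltonian simulation*, arXiv:2610.01839.
11. K. Murota, J. W. Dai and B. Koczor, *Product formulae with exponentially improved overhead*, arXiv:2611.37887.
12. G. H. Low and N. Wiebe, *Hamiltonian simulation in the interaction picture*, arXiv:1805.00675.
13. J. L. Bosse, A. M. Childs, C. Derby, F. M. Gambetta, A. Montanaro and R. A. Santos, *Efficient and practical Hamiltonian simulation from time-dependent product formulas*, arXiv:2403.08729.
14. K. Sharma and M. C. Tran, *Hamiltonian simulation in the interaction picture using the Magnus expansion*, arXiv:2404.02966.
15. X. Wang, F. P. M. Méndez-Córdoba, D. Jaksch and F. Schlawin, *Floquet Schrieffer-Wolff transform based on Sylvester equations*, arXiv:2407.08405.
16. M. Lemm and T. Wessel, *Enhanced Lieb-Robinson bounds for commuting long-range interactions*, arXiv:2411.19241.
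17. M. Kieferová, A. Scherer and D. W. Berry, Phys. Rev. A **99**, 042314 (2019).
18. J. Eisert, *Entangling power and quantum circuit complexity*, arXiv:2104.03332.
19. R. Oliveira and B. M. Terhal, Quantum Inf. Comput. **8**, 900 (2008).
20. A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

## Appendix

Appendix A derives the frame change, and Appendix B completes the proof of Theorem 1. Appendices C, D and E prove Theorem 2, Proposition 3 and Theorem 4, respectively.

## Appendix A: Derivation of the kick and the remainder

### 1. Exact frame change

For a time-dependent unitary $Q$, the evolution $Q(t)U(t)Q(0)^\dagger$ is generated by $QHQ^\dagger+i\dot QQ^\dagger$. For Hermitian $S(t)$ we have

$$i(\partial_te^{iS})e^{-iS}=-\int_0^1e^{iuS}\dot Se^{-iuS}du,\qquad e^{iS}H_0e^{-iS}-H_0=-\int_0^1e^{iuS}(i\mathcal LS)e^{-iuS}du.$$

Hence $e^{iS}$ transforms a Hamiltonian $H_0+A$ into

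$$H_0+e^{iS}Ae^{-iS}-\int_0^1e^{iuS}(\dot S+i\mathcal LS)e^{-iuS}du. \tag{A1}$$

**Lemma 1.** *Let $H_0$ have finite range, with terms that need not commute. Let $K_x(t)$ be Hermitian, continuous, piecewise continuously differentiable, and supported in a ball of bounded radius around $x$. The sites can be ordered so that $Q=e^{iK_n}\cdots e^{iK_1}$ has bounded depth and transforms $H$ into $H_0+\sum_xR_x$. Each $R_x$ is supported within a bounded distance of $x$, and*

$$\|R_x\|\le\|V_x-\dot K_x-i\mathcal LK_x\|+\frac32\sum_y\|[K_y,V_x]\|. \tag{A2}$$

*Proof.* Color the sites with boundedly many colors so that balls of equal color are disjoint, and order the sites by color. Write $Q=Q_{>x}Q_{\le x}$, where $Q_{\le x}=e^{iK_x}\cdots e^{iK_1}$. Applying Eq. (A1) once for each site gives

$$R_x=Q_{>x}\Big(Q_{\le x}V_xQ_{\le x}^\dagger-\int_0^1e^{iuK_x}(\dot K_x+i\mathcal LK_x)e^{-iuK_x}du\Big)Q_{>x}^\dagger. \tag{A3}$$

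Both partial products have bounded depth, so $R_x$ has bounded support.

To bound the norm, compare each term in the bracket with $V_x$, using $\|e^{iuK}V_xe^{-iuK}-V_x\|\le u\|[K,V_x]\|$. By telescoping, the first term differs from $V_x$ by at most $\sum_y\|[K_y,V_x]\|$. The second differs from $V_x$ by at most $\|V_x-\dot K_x-i\mathcal LK_x\|+\frac12\|[K_x,V_x]\|$. ∎

### 2. Choice of the kick

The map $\mathcal I^q$ is periodic convolution with $\sum_{j\ne0}(ij\omega)^{-q}e^{ij\omega t}$. By Parseval's identity, this kernel has root mean square at most $\pi\omega^{-q}/\sqrt3$ for $q\ge1$. Therefore

$$\|\mathcal I^qV_x(t)\|\le2h\,\omega^{-q}. \tag{A4}$$

The operator $H_0-H_{0,x}$ commutes with both $H_{0,x}$ and $V_x$. In Eq. (3) we may thus replace $\mathcal L$ by $[H_{0,x},\cdot\,]$, which has norm at most $\Lambda$. For $\omega>\Lambda$ the series converges to a Hermitian operator of bounded support, with

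$$\|K_x\|\le\frac{2h}{\omega-\Lambda},\qquad\|K_x-\mathcal IV_x\|\le\frac{2h\Lambda}{\omega(\omega-\Lambda)}\le\frac{4h\Lambda}{\omega^2-\Lambda^2}. \tag{A5}$$

Termwise differentiation gives $\dot K_x+i\mathcal LK_x=V_x$, so the first term of Eq. (A2) vanishes. Only boundedly many $y$ contribute to the second, and hence $\|R_x\|=O(h^2/(\omega-\Lambda))$. For a commuting drive, $[K_y,V_x]=[K_y-\mathcal IV_y,V_x]$, and so $\|R_x\|=O(\Lambda h^2/(\omega^2-\Lambda^2))$.

Two simpler kicks give the other entries of Eq. (2):

- The choice $K_x=0$ gives $\|R_x\|\le h$.
- For a commuting drive, the choice $K_x=\int_0^tV_x(s)\,ds$ reduces the bracket in Eq. (A3) to $e^{iK_x}H_{0,x}e^{-iK_x}-H_{0,x}$. Then $\|R_x\|\le\Lambda$.

We use the resummed kick only when $h\le\omega-\Lambda$, so that $\|K_x\|\le2$. This loses at most a constant factor: if $h>\omega-\Lambda$, the two fractions in Eq. (2) are at least $\min\{\Lambda,h\}/3$ and $h$, respectively. In all cases we obtain $\|R_x\|=O(g)$.

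For non-commuting $H_0$, take $K_x=\mathcal IV_x-i\mathcal L\mathcal I^2V_x$. Then $\dot K_x+i\mathcal LK_x=V_x+\mathcal L^2\mathcal I^2V_x$. On operators of bounded support, $\mathcal L$ has norm $O(\Lambda)$. For a commuting drive, the two terms of Eq. (A2) are thus $O(\Lambda^2h/\omega^2)$ and $O(\Lambda h^2/\omega^2)$. This proves Eq. (11).

### 3. Single-frequency drives

For the lower bounds it is convenient to use one exponential $e^{iK}$, with $K=\sum_xK_x$ the resummed kick. Integration by parts in Eq. (A1) gives the remainder

$$R=\int_0^1u\,e^{iuK}\,i[K,V]\,e^{-iuK}du. \tag{A6}$$

If $V=V_1\cos\omega t$, then

$$K=\frac{\omega\sin\omega t+i\mathcal L\cos\omega t}{\omega^2-\mathcal L^2}\,V_1.$$

Equation (8) follows from $\mathcal LX_x=2i\Phi_xY_x$ and $\mathcal L^2X_x=4\Phi_x^2X_x$.

The leading part of $R$ is $R^{(2)}=\frac i2[K,V]$. Its time average is $-\frac14[F(\mathcal L)V_1,V_1]$, where $F(E)=E/(\omega^2-E^2)$. For eigenvectors $a,a'$ of $H_0$ with equal energy, this gives

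$$\langle a'|\overline{R^{(2)}}|a\rangle=\frac12\sum_bF(E_b-E_a)\,\langle a'|V_1|b\rangle\langle b|V_1|a\rangle, \tag{A7}$$

where $b$ runs over the vectors of an eigenbasis that $V_1$ connects to $a$.

## Appendix B: Error bound and circuit depth

Let $G_x(s)=e^{isH_0}R_x(s)e^{-isH_0}$. Only the terms of $H_0$ that overlap $R_x$ contribute to the conjugation. So at all times $G_x$ is supported within a bounded distance $\rho$ of $x$, and $\|G_x\|\le\gamma$ with $\gamma=O(g)$.

Let $z$ be the number of sites within distance $2\rho$ of a site. For a set $A$ of sites, let $W_A$ be the evolution under $G_A=\sum_{x\in A}G_x$ over a given interval of length $\tau$. The following version of the decomposition in Refs. [8,9] uses only these bounds on supports and norms. In particular, it involves no time derivatives.

**Lemma 2.** *Order the sites arbitrarily, and let $N_x$ be the set of earlier sites within distance $2\rho p$ of $x$. With $x$ increasing from left to right,*

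$$\Big\|W_{\{1,\dots,n\}}-\prod_{x=1}^nW_{N_x}^\dagger W_{N_x\cup\{x\}}\Big\|\le2n\gamma\tau\,(2z\gamma\tau)^p. \tag{B1}$$

*Proof.* If each $N_x$ is replaced by $\{1,\dots,x-1\}$, the product telescopes to $W_{\{1,\dots,n\}}$. For $x\notin A$, the factor $W_A^\dagger W_{A\cup\{x\}}$ is generated by $W_A(s)^\dagger G_x(s)W_A(s)$. It suffices to compare this generator for $A=N_x$ and $A=\{1,\dots,x-1\}$.

Measure time from the start of the interval. Starting from $O=G_x(s)$, iterate $p$ times the identity

$$W_A(s)^\dagger OW_A(s)=O+i\int_0^sW_A(s')^\dagger[G_A(s'),O]W_A(s')\,ds'.$$

The terms with fewer than $p$ commutators involve only sites within distance $2\rho p$ of $x$. They agree for the two choices of $A$.

In the last term, the $q$th commutator must overlap one of the $q$ operators already present, which leaves at most $qz$ choices. There are thus at most $z^pp!$ nested commutators, each of norm at most $\gamma(2\gamma)^p$. The integration region has volume at most $\tau^p/p!$. The two generators therefore differ by at most $2\gamma(2z\gamma\tau)^p$. Integrating over $s$ and summing over $x$ gives Eq. (B1). ∎

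Each factor in Eq. (B1) acts on a ball of radius $(2p+1)\rho$. Ordering the sites by a greedy coloring arranges the product into $O(p^D)$ layers of disjoint balls.

*Proof of Theorem 1(a).* Apply Lemma 2 to $m$ intervals of length $t/m$. The total error is at most $2n\gamma t(2z\gamma t/m)^p$, which is Eq. (5). Each factor is a unitary on $O(p^D)$ qubits, so it has an exact ancilla-free circuit with $e^{O(p^D)}$ nearest-neighbor gates [20]. The other factors of Eq. (4) have bounded depth. ∎

For fixed $p$, finding the gates only requires integrating Schrödinger equations on a bounded number of qubits.

For part (b) we use the truncated Dyson series algorithm [12,17] in the following form. Suppose a Hamiltonian is a sum of $N$ Pauli strings of bounded weight, whose coefficients are bounded by $\gamma$ and have derivatives bounded by $\gamma'$. If $\gamma\tau\le1$, its evolution for time $\tau$ can be implemented with error $\delta$ using $\mathrm{poly}\big(N,\log[(1+\gamma'\tau^2)/\delta]\big)$ gates and coherent evaluations of the coefficients.

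*Proof of Theorem 1(b).* Increase $\gamma$ if necessary so that $\gamma t\ge1$. Choose $m=\lceil4z\gamma t\rceil$ and $p=\lceil\log_2(4n\gamma t/\epsilon)\rceil$. The error from Lemma 2 is then at most $\epsilon/2$. Implement each of the $2nm$ block evolutions with error $\delta=\epsilon/(4nm)$.

Each block has $N=O(p^D)$ Pauli strings. For each of our kicks, $\|\dot K_x\|\le h+2\Lambda$, and differentiating the expressions for $R_x$ gives $\gamma'=O(\omega_*^2)$.

By Eq. (A3), $G_x(s)$ is built from boundedly many products and exponentials of matrices of bounded size, whose entries are elementary functions of $s$. The integral over $u$ is of this form too, since $\int_0^1e^{uA}du$ is a block of $\exp\begin{pmatrix}A&1\\0&0\end{pmatrix}$. All exponents have norm $O(1+\omega_*t)$. Scaling and squaring therefore evaluates the coefficients to the required precision with polylogarithmically many reversible gates.

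Routing within a block adds a polynomial overhead in its size. Each of the $m=O(1+gt)$ time steps thus has polylogarithmic depth. ∎

## Appendix C: Lower bound for driven chains

Consider the ring of even length $L$ with

$$H(t)=-\sum_j\big(J(t)Z_jZ_{j+1}+f(t)X_j\big).$$

Define Majorana operators $a_j=(\prod_{l<j}X_l)Z_j$ and $b_j=(\prod_{l<j}X_l)Y_j$. Then $X_j=ia_jb_j$ and $Z_jZ_{j+1}=ib_ja_{j+1}$. With the parity $P=\prod_jX_j$,

$$U=\tfrac12U_+(1+P)+\tfrac12U_-(1-P), \tag{C1}$$

where $U_\pm$ is the free-fermion evolution with boundary condition $a_{L+1}=\mp a_1$.

The Heisenberg equations are $\dot a_j=2Jb_{j-1}-2fb_j$ and $\dot b_j=-2Ja_{j+1}+2fa_j$. At momentum $k$ their propagator is $\tilde u_k=\Gamma_k^\dagger u_k\Gamma_k$, where $\Gamma_k=\mathrm{diag}(e^{ik},1)$ and $u_k$ is generated by

$$H_k(t)=2J(t)\tau^z-2f(t)(\tau^z\cos k+\tau^x\sin k). \tag{C2}$$

Here $\tau^z=-\sigma^y$ and $\tau^x=-\sigma^x$ are rotated Pauli matrices.

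### 1. Group velocity

We use two families of chains.

- **(i)** $J=\Lambda/4$ and $f=h\cos\omega t$, with $\omega>\Lambda$. Put $\eta=h/(\omega-\Lambda)$ and $\nu=\Lambda h^2/(\omega^2-\Lambda^2)$. The drive is commuting.
- **(ii)** $J=\frac h2\sin\omega t$ and $f=\frac h2\cos\omega t$. Put $\eta=h/\omega$ and $\nu=h^2/(3\omega)$. Here $H_0=0$.

**Lemma 3.** *There is an absolute constant $\eta_0\in(0,1)$ such that the following holds in both families for $\eta\le\eta_0$. For $k\in[\pi/6,\pi/3]$, the matrix $u_k(T)$ has an eigenvalue $e^{-iE_kT}$, with $E_k$ smooth and $\nu\le|\partial_kE_k|\le3\nu$. The corresponding unit eigenvectors satisfy $|\langle\chi_k|\chi_{k'}\rangle|\ge1/2$.*

*Proof.* In family (i), apply the resummed kick to the two-level system (C2), with $H_0=\Lambda\tau^z/2$. By Eq. (A5), $K$ and $\partial_kK$ are $O(\eta)$. Likewise, $[K,V]=[K-\mathcal IV,V]$ and its $k$-derivative are $O(\nu)$. Equation (A6) then gives $R=R^{(2)}+O(\eta\nu)$, and the same estimate holds for the $k$-derivatives. By Eq. (A7), $\langle\uparrow|\overline{R^{(2)}}|\uparrow\rangle=-2\nu\sin^2k$.

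For $0\le s\le T$, the propagator in the kicked frame is within $O(\nu T)$ of $e^{-isH_0}$. The eigenvalues of $e^{-iTH_0}$ are separated by

$$2\sin(\pi\Lambda/\omega)\ge4\min\{\Lambda,\omega-\Lambda\}/\omega,$$

whereas $\nu\le\eta^2\min\{\Lambda,\omega-\Lambda\}$. The one-period propagator therefore has a simple eigenvalue $e^{-iE_kT}$ whose eigenvector is within $O(\eta^2)$ of $|\uparrow\rangle$. The evolved eigenvector $\phi_k(s)$ stays that close to $|\uparrow\rangle$ throughout the period, up to a phase. Differentiating the eigenvalue gives

$$\partial_kE_k=\frac1T\int_0^T\langle\phi_k(s)|\partial_kR(s)|\phi_k(s)\rangle\,ds=-2\nu\sin2k+O(\eta\nu).$$

Undoing the kick preserves the eigenvalue and moves the eigenvector by $O(\eta)$. Since $\sin2k\ge\sqrt3/2$, the claim follows.

In family (ii), $hT=2\pi\eta$ is small, so the Magnus series converges uniformly in a complex neighborhood of the momentum interval. Its first term vanishes. Its second term gives $u_k(T)=e^{-iTH_F}$ with

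$$H_F=-\frac{ih^2}{2\omega}[\tau^x,\tau^z]\sin k+O(\eta\nu),$$

and the error bound also holds after differentiation in $k$. The leading term has eigenvalues $\pm3\nu\sin k$ and eigenvectors independent of $k$. Since $\sin k\ge1/2$, we may choose $\chi_k$ within $O(\eta)$ of a fixed vector, with $\partial_kE_k=3\nu\cos k+O(\eta\nu)$. ∎

### 2. Operator Schmidt coefficients

Split the ring into two halves. Let $\sigma(U)$ be the largest operator Schmidt coefficient of $U$, for the inner product $\langle A,B\rangle=\mathrm{Tr}(A^\dagger B)/\dim$. Equivalently, $\sigma(U)$ is the maximum of $|\langle A\otimes B,U\rangle|$ over normalized $A,B$. It is a norm, and it is invariant under multiplication by product unitaries.

**Lemma 4.** *Under the assumptions of Lemma 3, if $C\le\nu t\le L/(4\pi)$, then $\sigma(U(t))\le2e^{-c\nu t}$.*

*Proof.* By Eq. (C1), $\sigma(U)\le\sigma(U_+)+\sigma(U_-)$. Fix a sign, and let $O\in SO(2L)$ describe the action of $U_\pm$ on the Majorana operators. Let $\alpha_1,\dots,\alpha_L$ and $\beta_1,\dots,\beta_L$ be the Majorana operators of the two halves.

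The cosine-sine decomposition writes $O$ as a product of plane rotations pairing $\alpha_j$ with $\beta_j$, multiplied on both sides by elements of $SO(L)\times SO(L)$. Up to product unitaries, $U_\pm$ therefore equals

$$\prod_{j=1}^L\Big(\cos\frac{\theta_j}2+\sin\frac{\theta_j}2\,\alpha_j\beta_j\Big),$$

where the $|\sin\theta_j|$ are the singular values of the off-diagonal block $O_{12}$.

Expand this product over subsets $S\subseteq\{1,\dots,L\}$. The factors on the second half are distinct Pauli strings. Because of the Jordan–Wigner string, the factor on the first half is proportional to $\prod_{j\in S}\alpha_j$ for even $|S|$, and to $\prod_{j\notin S}\alpha_j$ for odd $|S|$. These are also distinct, since $L$ is even. The expansion is thus a Schmidt decomposition, and

$$\sigma(U_\pm)^2=\prod_j\frac{1+|\cos\theta_j|}2\le\exp\big(-\tfrac14\|O_{12}\|_F^2\big). \tag{C3}$$

Write $\tilde u_k(t)=\sum_de^{-ikd}O_d$, where $O_d$ is the $2\times2$ block of $O$ at displacement $d\in(-L/2,L/2]$. Exactly $|d|$ pairs of sites at displacement $d$ contribute to $O_{12}$, so $\|O_{12}\|_F^2=\sum_d|d|\,\|O_d\|_F^2$. Let $\delta$ be a positive multiple of $2\pi/L$. Parseval's identity and $|e^{i\delta d}-1|^2\le2\delta|d|$ give

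$$\frac1L\sum_k\|\tilde u_{k+\delta}(t)-\tilde u_k(t)\|_F^2\le2\delta\,\|O_{12}\|_F^2. \tag{C4}$$

Since $\nu t\le L/(4\pi)$, we can choose $\delta$ with $1/2\le\delta\nu t\le1$. Let $t'=T\lfloor t/T\rfloor$. As $\nu T=O(\eta^2)$, we have $t'\ge t/2$. If $k$ and $k+\delta$ lie in $[\pi/6,\pi/3]$, Lemma 3 gives $1/4\le|E_{k+\delta}-E_k|\,t'\le3$. Hence

$$\big|\langle\chi_{k+\delta}|u_{k+\delta}(t')-u_k(t')|\chi_k\rangle\big|\ge\tfrac12\big|e^{-iE_{k+\delta}t'}-e^{-iE_kt'}\big|\ge\sin\tfrac18.$$

Both $\Gamma_k$ and $u_k(t-t')$ have bounded $k$-derivatives, the latter because $T\|\partial_kH_k\|\le2hT=O(1)$. Thus $\|\tilde u_{k+\delta}(t)-\tilde u_k(t)\|\ge\sin\frac18-O(\delta)$ for these momenta. For large $C$, they form a fixed fraction of all momenta, and the left side of Eq. (C4) is bounded below by a constant. It follows that $\|O_{12}\|_F^2\ge c\nu t$, and Eq. (C3) completes the proof. ∎

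### 3. Proof of Theorem 2

Fill the lattice with $L^{D-1}$ uncoupled parallel rings, and cut it along two opposite hyperplanes transverse to them. Since $\sigma$ is multiplicative under tensor products, $\sigma(U)\le(2e^{-c\nu t})^{L^{D-1}}$.

Suppose a circuit with error at most $1/2$ has $N$ gates crossing this cut. Let $\tilde U$ be its block with all ancillas in $|0\rangle$ at input and output. This operator has norm at most one and Schmidt rank at most $4^N$, so its Schmidt coefficients sum to at most $2^N$. Therefore

$$\tfrac12\le|\langle\tilde U,U\rangle|\le2^N\sigma(U),$$

which gives $N\ge cL^{D-1}\nu t$. By translation invariance this holds for each of the $L/2$ disjoint pairs of hyperplanes. The circuit thus has at least $c\,n\nu t$ gates.

It remains to find, in each class, a chain with $\nu=\Theta(g)$. We may use any parameters $\Lambda'\le\Lambda$ and $h'\le h$, and any positive multiple $\omega'$ of $\omega$.

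*Commuting drives.* If $h\le\eta_0(\omega-\Lambda)$, family (i) with the given parameters has $\nu=g$. Otherwise put $\mu=\min\{\Lambda,h\}$, so that $\eta_0^2\mu/3\le g\le\mu$. Let $\omega'=\omega$ if $\omega>\Lambda$, and otherwise let $\omega'$ be the largest multiple of $\omega$ not exceeding $\Lambda$. Set

$$\Delta=\max\{\omega'-\Lambda,\ \mu/4\},\qquad\Lambda'=\omega'-\Delta,\qquad h'=\eta_0\Delta.$$

Then $\Lambda/4\le\Lambda'\le\Lambda$ and $h'\le h$. Family (i) with these parameters has $\nu=\eta_0^2\Lambda'\Delta/(2\Lambda'+\Delta)$, which lies between $\eta_0^2\mu/12$ and $\mu$.

*General drives.* If $\omega<2\Lambda$ and $h<\Lambda$, the two lines of Eq. (2) agree within a factor of three, and the commuting example suffices. Otherwise $g=\Theta(\min\{h,h^2/\omega\})$. Take family (ii), with $\omega'$ the smallest multiple of $\omega$ that is at least $h/\eta_0$. Then $\nu=h^2/(3\omega')=\Theta(g)$. ∎

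## Appendix D: Embedding a static Hamiltonian

Add a qubit at each site, with projector $N_x=|1\rangle\langle1|$ and flip operator $X_x$. Let $P_x=N_x\prod_y(1-N_y)$, where the product runs over those $y\ne x$ for which $A_y$ overlaps $A_x$. Define

$$H_0=\sum_x(2N_x+P_xA_x),\qquad V(t)=\cos(\omega t)\sum_xX_x.$$

The terms of $H_0$ commute, because $P_xP_y=0$ for distinct overlapping terms. Also $\Lambda=O(1)$ and $h=1$. Choose $\omega=Cn^2\tau/\epsilon$ and $t=2\omega^2\tau$, so that $gt=O(\tau)$.

Let $\Pi$ project all added qubits onto $|0\rangle$. Then $H_0\Pi=0$, $H_0\ge1-\Pi$ and $\|H_0\|\le\omega/2$. In Eq. (A6) we have

$$\|K\|=O(n/\omega),\qquad\|R^{(2)}\|=O(n/\omega^2),\qquad\|R-R^{(2)}\|=O(n^2/\omega^3).$$

When only the added qubit at $x$ is excited, $H_0$ acts as $2+A_x$. Equation (A7) therefore gives

$$B:=\Pi\,\overline{R^{(2)}}\,\Pi=\frac12\sum_xF(2+A_x)\,\Pi=\frac{2n+A}{2\omega^2}\,\Pi+O(n/\omega^4).$$

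Write $(R^{(2)}(s)-B)\Pi=\sum_{|j|\le2}e^{ij\omega s}M_j$. Since $\Pi M_0=0$, the operator

$$S(s)=-\sum_{|j|\le2}e^{ij\omega s}(H_0+j\omega)^{-1}M_j$$

is well defined and has norm $O(n/\omega^2)$. For $\Psi(s)=(\Pi+S(s))e^{-isB}$, direct differentiation gives

$$i\dot\Psi-(H_0+R^{(2)})\Psi=(SB-R^{(2)}S)e^{-isB}=O(n^2/\omega^4).$$

Integrating this defect and $R-R^{(2)}$ up to time $t$, and then undoing the kick, yields

$$\|U(t)\Pi-e^{-i\tau(2n+A)}\Pi\|=O(n^2\tau/\omega).$$

For large $C$ this is at most $\epsilon$, which proves Proposition 3. ∎

## Appendix E: Lower bound for the BNNNI model

Set $J=1$, $\eta=h/\omega$ and $\ell=\eta^2t$. In this appendix constants may depend on $\kappa$ and $M$. The hypotheses of Theorem 4 let us take $\eta$ and $\ell/L$ small, and $\omega$ and $\ell$ large.

### 1. Normal form

We say that an operator has *order $r$* if it is the sum of all translates of one Hermitian term of bounded diameter and norm $O(\eta^r)$, which is a trigonometric polynomial of bounded degree in $\omega t$. If $S$ and $A$ have orders $r$ and $r'$, then $i[S,A]$ has order $r+r'$.

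We call an operator *negligible* if its norm is $O(n\eta^{2M+3})$. Since $nt\le n^2\eta^{-2}\le\eta^{-2M-2}$, a negligible term in the Hamiltonian changes the evolution by $O(\eta)$. If $S$ has order at least one and $A$ has order at least two, Taylor's theorem expresses $e^{iuS}Ae^{-iuS}$ as boundedly many nested commutators plus a negligible remainder.

First apply $e^{iK}$. By Eq. (A5), $K$ has order one and $i[K,V]$ has order two. By Eq. (A6), the Hamiltonian becomes $H_0+R^{(2)}$, plus a term of order three and a negligible term.

Now suppose that, up to a negligible term, the Hamiltonian is $H_0+B+A(t)$. Here $A$ has order $r\ge2$, while $B$ is static, has order two, and commutes with $H_0$. Initially $B=0$. Decompose

$$A(t)=\sum_{j,E}e^{ij\omega t}A_{j,E},\qquad\mathcal LA_{j,E}=EA_{j,E}.$$

The components are Fourier averages of $e^{isH_0}A(t)e^{-isH_0}$ over $s$ and $t$. They are therefore sums of terms of bounded diameter and norm $O(\eta^r)$.

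The energies $E$ have the form $2(m_1+\kappa m_2)$ with bounded integers $m_1,m_2$. For $\omega\ge C$ we thus have $|j\omega+E|\ge c$ unless $j=E=0$. Consequently

$$S=-i\sum_{(j,E)\ne(0,0)}\frac{e^{ij\omega t}A_{j,E}}{j\omega+E}$$

is Hermitian, has order $r$, and solves $\dot S+i\mathcal LS=A-A_{0,0}$. By Eq. (A1), applying $e^{iS}$ replaces $B$ by $B+A_{0,0}$ and $A$ by an operator of order $r+2$, up to a negligible term.

After boundedly many steps $A$ is negligible. If $\tilde Q$ denotes the product of all the transformations, then

$$\big\|\tilde Q(t)U(t)\tilde Q(0)^\dagger-e^{-it(H_0+B)}\big\|=O(\eta). \tag{E1}$$

Up to order three, $B$ is the $(0,0)$ component of $R^{(2)}$.

Finally, apply Lemma 2 to each exponential in $\tilde Q$, with $\tau=1$, $\gamma=O(\eta)$ and $p=M$. This shows that $\tilde Q(0)$ and $\tilde Q(t)$ are within $O(n\eta^{M+1})=O(\eta)$ of circuits of bounded depth.

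### 2. The single-flip band

Flip a nonempty set of boundedly many spins in the all-up state. If this breaks $b_1$ nearest-neighbor bonds and $b_2$ next-nearest-neighbor bonds, it costs energy $2(b_1-\kappa b_2)$.

Each broken next-nearest-neighbor bond spans a broken nearest-neighbor bond, and each nearest-neighbor bond is spanned twice. Hence $b_2\le2b_1$. Since $L$ is large, each row or column containing a flip contributes a positive even number to $b_1$. There are three cases:

- $b_1=4$: a single flip, with energy $E_1=8-8\kappa$.
- $b_1=6$: two adjacent flips, with energy $2E_1-4$.
- $b_1\ge8$: the energy is at least $16(1-2\kappa)$.

For $\kappa<1/3$ the last two energies exceed $E_1>0$. The operator $B$ conserves $H_0$, and each of its terms flips boundedly many spins. So the all-up state is an eigenvector of $H_0+B$, and the span of the single-flip states is invariant.

On that span, $H_0+B$ is a translation-invariant hopping Hamiltonian of bounded range. Its dispersion is

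$$\mathcal E(k)=\mathcal E_0+\sum_{d\ne0}\lambda_de^{-ik\cdot d},\qquad\lambda_d=O(\eta^2).$$

A hop to a neighboring site passes through either the all-up state or the state with both spins flipped. Equation (A7) gives

$$\lambda_{(1,0)}=\frac{h^2}2\big[F(E_1-4)-F(E_1)\big]+O(\eta^3).$$

Since $F'\ge\omega^{-2}$ on $(-\omega,\omega)$, we obtain $|\lambda_{(1,0)}|\ge2\eta^2-O(\eta^3)\ge\eta^2$. Up to a phase, $\lambda_{(1,0)}$ is a Fourier coefficient of $\partial\mathcal E/\partial k_1$. There is therefore a momentum $k_*$ at which $|\partial\mathcal E/\partial k_1|\ge\eta^2$.

### 3. Proof of Theorem 4

Let $d$ be a lattice vector nearest to $t\nabla\mathcal E(k_*)$. Then $|d_1|\ge\ell-1$ and $|d|=O(\ell)\le L/4$. Put $w=\ell/4$, and take the normalized single-flip wave packet

$$\psi(x)\propto e^{ik_*\cdot x}\varphi(x/w),$$

where $\varphi$ is a fixed smooth bump supported in $[-1,1]^2$.

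Write $q=k-k_*$, reduced to $[-\pi,\pi]^2$. Parseval's identity, applied to the first and second finite differences of $\varphi(x/w)$, gives $\|\,|q|^j\hat\psi\|=O(w^{-j})$ for $j=1,2$. Taylor's theorem gives

$$t\mathcal E(k)=t\mathcal E(k_*)+q\cdot d+O(|q|+\ell|q|^2).$$

Up to a phase and an error $O(1/\ell)$, the evolution $e^{-it(H_0+B)}$ thus translates $\psi$ by $d$.

Now take a circuit for $U(t)$ with error at most $1/4$, and compose it with the bounded-depth circuits for $\tilde Q(t)$ and $\tilde Q(0)^\dagger$. By Eq. (E1), the result implements $e^{-it(H_0+B)}$ with error $1/4+O(\eta)$.

At its output, test whether all spins in the box $d+[-w,w]^2$ point up. For the all-up input, the test succeeds with probability at least $3/4-O(\eta)$. For the input $\psi$, it succeeds with probability at most $1/4+O(\eta+1/\ell)$. The two inputs differ by a unitary on the box $[-w,w]^2$, so the light cone of the circuit must connect the two boxes.

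The boxes are separated by at least $\ell/2-1$. The original circuit therefore has depth at least $\ell/2-O(1)\ge\ell/4$. Restoring units, $\ell/4=Jh^2t/(4\omega^2)$. ∎
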